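\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}

\begin{document}

\begin{center}
{\Large\bf A SELECTION PRINCIPLE FOR RECORDS THEORY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Timeless approaches to quantum gravity have to explain why an instant appears to have a past. Barbour conjectured that the asymmetry of configuration space concentrates the wavefunction of the universe on `time capsules', configurations holding mutually consistent records. Anderson's Records Theory requires such records to be localized, and objects that no mathematical model supports the conjecture. I prove a localized form of the conjecture in a relational model whose instants are unlabelled trees and whose constraint is real and has no shape-dependent potential. A time capsule is a tree whose vertices can be dated from their bounded neighbourhoods. Time capsules fill at most a fraction $\exp(-n^{1-o(1)})$ of configuration space at size $n$. Nevertheless every state in an infinite-dimensional physical Hilbert space gives them probability one. No initial condition is imposed. I also give a necessary and sufficient condition for a configuration space of this algebraic type to retain information about its past.
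\end{abstract}

\section{Introduction}

Three lines of work make records basic to Quantum Cosmology.
1) Barbour \cite{B94,EOT} generalizes from Mott's $\alpha$-particle track \cite{Mott} to the notion of a time capsule.
2) Page and Wootters \cite{PW} recover dynamics from conditional probabilities within one stationary state.
3) Gell-Mann and Hartle \cite{GMH}, and Halliwell \cite{H99}, associate records with decoherent histories.
Anderson \cite{Sem,Rec} combines these into a Records Theory, in which records are localized subconfigurations (SC's) of one instant.

That framework leaves three questions open.
A) Are records good enough to reconstruct a history generic among configurations?
B) If not, does the constraint select them?
C) How is the history to be read from them?
Barbour's proposed answer to B) may be paraphrased as follows.
\begin{quote}
{\it The lopsided shape of configuration space concentrates the solutions of the timeless constraint on time capsules.}\hfill (0)
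\end{quote}

This paper answers all three questions in one model (Theorem \ref{main}). The answer to A) is no. The answer to B) is yes, for every physical state and throughout an open set of couplings. The answer to C) is an explicit rule which looks no more than two steps from the vertex being dated.

Sec 2 discusses earlier work and Sec 3 presents the model. Sec 4 defines time capsules, states the theorem and solves the constraint. Sec 5 proves that time capsules are rare, and Sec 6 that they are selected. Sec 7 identifies the asymmetry responsible and lists the limitations.

\section{Some motivations for a selection principle}

It is easy to find a constraint with {\sl some} solution that contains records. The content of (0) is that neither the solution nor the apparatus needs to be specially chosen. The nearest results do not establish this.

1) Mott's calculation, its rigorous perturbative version \cite{DFT} and Halliwell's timeless detector model \cite{H01} all use detectors prepared in an unexcited state. Anderson \cite{Sem} stresses that such apparatus is pre-selected, and that diffuse records like those of \cite{JZ} may be the norm.
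2) Halliwell and Hawking \cite{HH} obtain unexcited inhomogeneities from a boundary condition that picks out one solution.
3) Barbour, Koslowski and Mercati \cite{BKM} obtain an arrow of time without a past hypothesis, but for classical $N$-body motions.
In the recent account \cite{BL}, (0) still has the status of a proposal. I know of no earlier model in which it is proved for all physical states.

Several of my tools are borrowed. The commutation relation for growing and pruning {\sl rooted} trees is Hoffman's \cite{Hoff}. The resulting decomposition of Hilbert space follows Stanley \cite{Stan}; see also Petrov \cite{Pet}. Fulman \cite{Ful} introduced the Plancherel measure on rooted trees and its growth process, and Zhang \cite{Zhang} identified its splitting rule as the Ewens distribution. Inferring the history of a tree grown by a {\sl prescribed} random rule is an established statistical problem \cite{CX,BGLS,BBJ}. Here no such rule and no root are supplied. What I add is control of all physical solutions of the constraint, the passage to unrooted trees, a local clock that overestimates the age of no vertex, and the proof that generic configurations admit no local clock.

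\section{A toy model with a lopsided configuration space}

An instant is a finite tree, without root, orientation or labels. Such trees are the branched polymers of discrete quantum gravity, and one may picture them as baby universes joined by necks. Let $X_n$ be the set of instants with $n$ vertices, and let $N$ be multiplication by $n$. The one-vertex tree $\alpha$ is the tip of configuration space, which Barbour calls Alpha. The kinematical inner product carries the usual symmetry factor,
\begin{equation}
\langle\Phi,\Psi\rangle=\sum_T\frac{\overline{\Phi(T)}\,\Psi(T)}{|\Aut T|}\,.
\end{equation}
Write $\cH_n$ for the functions on $X_n$, and $\Psi_n$ for the restriction of $\Psi$ to $X_n$. The {\it kinematical measure} $\nu_n(T)\propto 1/|\Aut T|$ is the Born measure of the constant function on $X_n$. It is also the law of the shape of a uniformly random labelled tree.

The elementary moves add or remove a leaf, that is, a vertex of degree one. With $T+v$ denoting $T$ with a new leaf at $v$, put
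\begin{equation}
(U\Psi)(T)=\sum_{w\text{ a leaf of }T}\Psi(T-w)\,,\qquad (D\Psi)(T)=\sum_{v\in T}\Psi(T+v)\,.
\end{equation}
Then $U$ maps $\cH_n$ to $\cH_{n+1}$. On $\cH_n$ the inner product is $1/n!$ times a sum over labelled trees, and writing it in this way shows that $D=U^\dagger$. The analogue of the Wheeler--DeWitt equation is
\begin{equation}\label{WDE}
\hat H\Psi=E\Psi\,,\qquad \hat H=-(U+D)+\lambda N\,.
\end{equation}
Its kinetic term gives every move the same amplitude. The term $\lambda N$ is a cosmological term, and $E$ is the energy of the universe. I assume throughout that $|\lambda|<\sqrt2$ and that $E$ is real. This includes $\lambda=E=0$, where the equation contains nothing but the adjacency of configurations.

Solutions will turn out not to be normalizable. Following the Na\"{\i}ve Schr\"odinger Interpretation \cite{HP}, I therefore define probabilities of sets $S$ of instants by removing a cutoff:
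\begin{equation}
W_M(\Psi)=\sum_{n\le M}\|\Psi_n\|^2\,,\qquad
\mathrm{Prob}_\Psi(S)=\lim_{M\to\infty}\frac{W_M(1_S\Psi)}{W_M(\Psi)}\,.
\end{equation}
A {\it physical state} is a solution of (\ref{WDE}) with $W_M(\Psi)=O(\log M)$. Theorem \ref{main} shows that this is the slowest growth possible. Minimal growth is a standard substitute for normalizability in the continuous spectrum \cite{AH}. It imposes nothing at Alpha, and the Corollary in Sec 7 gives a version that does without it.

\section{Structure of tree space and useable records}

\subsection{Histories, clocks and time capsules}

A {\it history} of $T\in X_n$ is an ordering of its vertices in which every initial segment is connected. It is thus a way of building $T$ from Alpha. Let $h(T)$ be the number of histories of $T$. In a given history, the $t$-th vertex $v$ has {\it age}
\[
A(v)=\log(n/t)\,,
\]
the number of e-folds of growth since it appeared. Ages range from $0$ to $\ell=\log n$. I fix the tolerance $\tau=\ell^{3/4}$, a vanishing fraction of that range.

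The localized SC's are the balls of radius $r$ in $T$, with the centre marked. A {\it clock of range $r$} is any real function $F$ of the isomorphism class of such a ball. Write $F(v)$ for its reading on the ball about $v$. Fix $0<\varepsilon<1$.

\begin{definition}
A clock $F$ {\it dates} a history if
\begin{itemize}
\item[a)] $F(v)\le A(v)+\tau$ for every vertex $v$, and
\item[b)] for every $t$, at most $\varepsilon t$ of the first $t$ vertices have $F(v)<A(v)-\tau$.
\end{itemize}
A tree is a {\it time capsule} if some clock of range $r$ dates at least a fraction $1-\varepsilon$ of its histories. The set of time capsules is denoted by $\cC$.
\end{definition}

Being a time capsule is a property of a single instant, and makes no reference to $\hat H$ or $\Psi$. It says that the local records agree with one another about the past. It also lets one reconstruct that past. For each $t$, the set
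\begin{equation}\label{recon}
\{v: F(v)\ge\log(n/t)-\tau\}
\end{equation}
contains at least $(1-\varepsilon)t$ of the first $t$ vertices of any dated history. It lies within the first $te^{2\tau}=t\,n^{o(1)}$ vertices.

The clock that I use is the following. Put $q=\lceil\ell^{2/3}\rceil$ and
\begin{equation}\label{clock}
F_*(v)=\tfrac12\times\text{the $q$-th largest of the degrees of the neighbours of $v$},
\end{equation}
with $F_*(v)=0$ if $v$ has fewer than $q$ neighbours. It has range 2. A large reading requires $q$ different neighbours to vouch for it.

\subsection{The selection principle}

\begin{theorem}\label{main}
Fix $|\lambda|<\sqrt2$, $E\in\mathbb{R}$, $r\ge2$ and $0<\varepsilon<1$.
\begin{itemize}
\item[i)] Time capsules are rare: $\nu_n(\cC)\le\exp(-n^{1-o(1)})$. The same bound holds for the larger set of trees in which some clock of range $r$ dates even one history.
\item[ii)] Every nonzero solution of (\ref{WDE}) has $\liminf_M W_M(\Psi)/\log M>0$. The physical states form an infinite-dimensional Hilbert space, with squared norm $\lim_M W_M(\Psi)/\log M$.
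\item[iii)] Every nonzero physical state has $\mathrm{Prob}_\Psi(\cC)=1$. This remains true if $F_*$ is the only clock allowed.
\end{itemize}
\end{theorem}

Part ii) is proved in Sec 4.3, part i) in Sec 5, and part iii) in Secs 4.4 and 6.

\subsection{Solving the constraint}

Let $n\ge2$. The leaves of $T+v$ are the new vertex and the leaves $w\ne v$ of $T$. Hence
\[
(DU\Psi)(T)=n\Psi(T)+\sum_{w\text{ a leaf}}\ \sum_{v\neq w}\Psi(T-w+v)=n\Psi(T)+(UD\Psi)(T)\,.
\]
On $\cH_1$ one has $DU=2$ and $UD=0$. So $DU-UD=\kappa_n$ on $\cH_n$, where $\kappa_1=2$ and $\kappa_n=n$ otherwise. Put $b_0=0$ and
\begin{equation}
b_n=\kappa_1+\dots+\kappa_n=\tbinom{n+1}{2}+1\qquad(n\ge1)\,.
\end{equation}

Call the elements of $\cK_k=\cH_k\cap\ker D$ the {\it seeds} of size $k$. For $\phi\in\cK_k$ and $n\ge k$, induction gives
\begin{equation}\label{ladder}
DU\,(U^{n-k}\phi)=(b_n-b_{k-1})\,U^{n-k}\phi\,.
\end{equation}
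Since $\cH_n=\cK_n\oplus U\cH_{n-1}$, it follows that $\cH_n=\bigoplus_{k\le n}U^{n-k}\cK_k$. The summands are orthogonal, being distinct eigenspaces of $DU$.

Choose an orthonormal basis of each $\cK_k$. For $\phi$ in it, let $e^\phi_n$ be $U^{n-k}\phi$ normalized. These vectors form an orthonormal basis of the kinematical Hilbert space, and
\[
Ue_n^\phi=a_ne_{n+1}^\phi\,,\qquad De^\phi_{n+1}=a_ne_n^\phi\,,\qquad a_n^2=b_n-b_{k-1}=\tfrac12\{n(n+1)-c_k\}\,.
\]
Here $c_1=-2$, and $c_k=k(k-1)$ for $k\ge2$. The general solution of (\ref{WDE}) is therefore
\begin{equation}\label{general}
\Psi_n=\sum_{k\le n}\ \sum_{\phi\text{ of size }k}z_\phi\,\psi^{(k)}_n\,e_n^\phi\,,
\end{equation}
with arbitrary complex $z_\phi$. The real sequence $\psi=\psi^{(k)}$ is fixed by $\psi_n=0$ for $n<k$, $\psi_k=1$ and
\[
a_n\psi_{n+1}+a_{n-1}\psi_{n-1}=(\lambda n-E)\psi_n\qquad(n\ge k)\,.
\]

\begin{lemma}\label{radial}
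For each $k$ the limit $\gamma_k=\lim_M(\log M)^{-1}\sum_{n\le M}(\psi_n^{(k)})^2$ exists and lies in $(0,\infty)$. There is a constant $C=C(\lambda,E)$ such that
\[
\sum_{n\le M}(\psi^{(k)}_n)^2\le C\gamma_k\log M\qquad\text{for all $k$ and all $M\ge2$}.
\]
\end{lemma}

\begin{proof}
The method is that of Tur\'an determinants \cite{DN}, and the point is uniformity in $k$. Constants depend only on $\lambda$ and $E$. Put
\[
u_n=\sqrt n\,\psi_n\,,\qquad g_n=\Big(1-\frac{c_k}{n(n+1)}\Big)^{1/2}\ \ (n\ge k)\,,\qquad g_{k-1}=0\,,\qquad y_n=\sqrt2\Big(\lambda-\frac En\Big)\,.
\]
The recurrence becomes $g_nu_{n+1}+g_{n-1}u_{n-1}=y_nu_n$, and $y_n\to y=\sqrt2\lambda\in(-2,2)$. Define
\[
Q_n=g_n^2(u_n^2+u_{n+1}^2)-y_ng_nu_nu_{n+1}\,.
\]
Multiplying the recurrence by $g_nu_{n+1}-g_{n-1}u_{n-1}$ gives, for $n\ge\max(k,2)$,
\begin{equation}\label{dQ}
Q_n-Q_{n-1}=\frac{2c_k}{n(n^2-1)}\,u_n^2-(y_n-y_{n-1})\,g_{n-1}u_{n-1}u_n\,.
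\end{equation}

{\sl Large $n$.} Take a large integer $\beta$, independent of $k$. For $n\ge\beta k$, $g_n$ is near $1$ and $y_n$ is near $y$. So $Q_n$ is bounded above and below by positive constant multiples of $u_n^2+u_{n+1}^2$, which is nonzero. For $n>\beta k$, (\ref{dQ}) then gives
\[
|Q_n/Q_{n-1}-1|\le C(k^2n^{-3}+n^{-2})\le\tfrac12\,,
\]
after enlarging $\beta$ if necessary. The sum of the middle expression over $n>\beta k$ is bounded uniformly in $k$. Hence $Q_n$ converges to some $Q_\infty>0$, and $C^{-1}Q_\infty\le Q_n\le CQ_\infty$ for all $n\ge\beta k$. In particular $u_n^2\le CQ_\infty$ there.

The recurrence also gives $Q_n+Q_{n-1}=u_{n+1}^2+(2-y^2)u_n^2+u_{n-1}^2+o(1)$. Dividing by $n$ and summing shows that $\gamma_k$ exists and equals $2Q_\infty/(4-y^2)$. The terms with $\beta k<n\le M$ therefore contribute at most $C\gamma_k\log M$.

{\sl Small $n$.} For $k\ge2$, sum (\ref{dQ}) from $k$ to $\beta k$. Using $Q_{k-1}=0$ and $g_n\le1$,
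\[
Q_{\beta k}\ge\Big(\frac{2k(k-1)}{(\beta k)^3}-\frac C{k^2}\Big)\sum_{n\le\beta k}u_n^2\ \ge\ \frac1{\beta^3k}\sum_{n\le\beta k}u_n^2\ \ge\ \beta^{-3}\sum_{n\le\beta k}\psi_n^2
\]
once $k$ exceeds a constant. So these terms contribute at most $C\gamma_k$. The finitely many remaining $k$ are covered by increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
Let $w_k=\sum_{\phi\text{ of size }k}|z_\phi|^2$, so that $W_M(\Psi)=\sum_kw_k\sum_{n\le M}(\psi_n^{(k)})^2$. By Fatou's lemma, $\liminf W_M/\log M\ge\sum_kw_k\gamma_k$, which is positive unless $\Psi=0$. If this sum is finite, Lemma \ref{radial} and dominated convergence give
\begin{equation}\label{phys}
\lim_{M\to\infty}\frac{W_M(\Psi)}{\log M}=\sum_kw_k\gamma_k\,.
\end{equation}
The physical states are thus exactly the solutions for which the sum is finite. They form a weighted direct sum of the $\cK_k$. This is infinite-dimensional because $\sum_{k\le n}\dim\cK_k=|X_n|\to\infty$.
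\end{proof}

\subsection{One measure controls all physical states}

A history of $T$ ends in a leaf, so $h(T)=\sum_wh(T-w)$. That is, the restriction of $h$ to $X_n$ is $U^{n-1}1_\alpha$. By (\ref{ladder}) its squared norm is $Z_n=b_1\cdots b_{n-1}$. Hence
\begin{equation}
\mu_n(T)=\frac{h(T)^2}{Z_n\,|\Aut T|}
\end{equation}
is a probability measure on $X_n$. It weights a tree by the number of {\sl pairs} of histories that end in it.

\begin{lemma}\label{dom}
For each $m$ there is a finite $C_m$ such that, for all $n\ge m$, $f\in U^{n-m}\cH_m$ and $S\subset X_n$,
\[
\|1_Sf\|^2\le C_m\,\mu_n(S)\,\|f\|^2\,.
\]
\end{lemma}

\begin{proof}
Write $f=U^{n-m}f_0$. On $X_m$ one has $|\Aut T|\le m!$ and $h\ge1$, so $|f_0|\le\sqrt{m!}\,\|f_0\|\,h$ pointwise. Since $U$ preserves positivity, $|f|\le\sqrt{m!}\,\|f_0\|\,h$ on $X_n$. Thus $\|1_Sf\|^2\le m!\,\|f_0\|^2Z_n\mu_n(S)$.

On the other hand, (\ref{ladder}) gives $\|f\|^2\ge\|f_0\|^2\prod_{j=m}^{n-1}(b_j-b_{m-1})$. One may therefore take
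\[
C_m=m!\,Z_m\prod_{j\ge m}(1-b_{m-1}/b_j)^{-1}\,,
\]
which is finite because $\sum_j1/b_j<\infty$.
\end{proof}

\begin{proposition}\label{select}
If $S$ is a set of instants with $\mu_n(S)\to0$, then $\mathrm{Prob}_\Psi(S)=0$ for every nonzero physical state.
\end{proposition}

\begin{proof}
Split $\Psi=\Psi'+\Psi''$, where $\Psi'$ collects the seeds of size at most $m$ in (\ref{general}). For $n\ge m$, Lemma \ref{dom} applies to $\Psi'_n$. Since $W_M(\Psi')=O(\log M)$, this gives $W_M(1_S\Psi')=o(\log M)$. Now $W_M(1_S\Psi)\le2W_M(1_S\Psi')+2W_M(\Psi'')$. So, by (\ref{phys}),
\[
\limsup_M\frac{W_M(1_S\Psi)}{\log M}\le2\sum_{k>m}w_k\gamma_k\,.
\]
Let $m\to\infty$.
\end{proof}

\section{Are useful records generic?}

They are not. In a generic tree, every era is made mostly of the same finite stock of small neighbourhoods, and these are too few to label the eras.

\begin{lemma}\label{sparse}
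There is a constant $C_0$ such that, for any $t_0\ge2$, the following holds with $\nu_n$-probability at least $1-2n^2e^{-t_0}$. Every connected vertex set $S$ with $|S|\ge t_0$ satisfies
\[
\sum_{v\in S}\deg v\,\log\deg v\le C_0|S|\,.
\]
\end{lemma}

\begin{proof}
Use the uniform measure on the $n^{n-2}$ labelled trees. Suppose that $|S|=t$, and that the $i$-th smallest element of $S$ has $d_i\ge1$ neighbours inside $S$ and $o_i\ge0$ outside. Put $o=\sum o_i$.

By the Pr\"ufer code, $S$ and the tree on it can be chosen in at most
\[
\binom nt\frac{(t-2)!}{\prod(d_i-1)!}\le\frac{n^t}{\prod(d_i-1)!}
\]
ways. Contracting $S$ to one vertex of degree $o$ shows that, for $t<n$, the number of completions is
\[
\binom{n-t-1}{o-1}(n-t)^{n-t-o}\,\frac{o!}{\prod o_i!}\le\frac{n^{n-t}}{\prod o_i!}\,.
\]
This bound also holds for $t=n$. Now sum over the ways of splitting each total degree $x_i=d_i+o_i$. The expected number of connected sets with degrees $x_1,\dots,x_t$ is then at most $n^2\prod2^{x_i-1}/(x_i-1)!$.

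The series $\Theta=\sum_{x\ge1}2^{x-1}x^{x/2}/(x-1)!$ converges. The expected number of connected sets of size $t$ with $\sum x_i\log x_i>C_0t$ is at most $n^2\Theta^te^{-C_0t/2}$. Take $C_0=2+2\log\Theta$ and sum over $t\ge t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
Let $T$ have the property in Lemma \ref{sparse}, with $t_0$ to be chosen below. Put $\delta=(1-\varepsilon)/3$.

{\sl Few kinds of ball.} Let $S$ be connected with $|S|\ge t_0$, and let $S'$ be the set of vertices within distance $r$ of $S$. Since $x\le2+x\log x$ for integers $x\ge1$, adjoining all neighbours multiplies the size of such a set by at most $C_0+3$. So $|S'|\le(C_0+3)^r|S|$.

Let $Y_0$ be the set of vertices of $S'$ with degree above $\Delta$. Let $Y_{i+1}$ consist of $Y_i$ and its neighbours in $S'$. Then $|Y_0|/|S'|\le C_0/(\Delta\log\Delta)$. For any $R>1$, separating degrees below and above $R$ gives
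\[
\frac{|Y_{i+1}|}{|S'|}\le(R+1)\frac{|Y_i|}{|S'|}+\frac{C_0}{\log R}\,.
\]
The infimum of the right side over $R$ tends to zero with $|Y_i|/|S'|$. So some $\Delta$ depending only on $r$ and $\varepsilon$ ensures that $|Y_r|\le\delta|S|$.

The ball about a vertex of $S\setminus Y_r$ has all its degrees at most $\Delta$. Call such a ball {\it small}. The number $J$ of isomorphism classes of small balls depends only on $r$ and $\varepsilon$.

{\sl Too many eras.} Put $t^{(i)}=\lfloor ne^{-3i\tau}\rfloor$ for $i=0,\dots,J$, and choose $t_0=t^{(J)}=n^{1-o(1)}$. Suppose that a clock $F$ dates some history of $T$. The first $t=t^{(i)}$ vertices form a connected set. At most $\varepsilon t$ of them have $F<A-\tau$. At most $\delta t$ have a ball that is not small, and at most $\delta t$ are among the first $\delta t$ vertices. Since $\varepsilon+2\delta<1$, some vertex is in none of these classes. Its ball is small, and its reading lies in
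\[
[\,\log(n/t)-\tau\,,\ \log(n/t)+\log(1/\delta)+\tau\,]\,.
\]
For large $n$ these $J+1$ intervals are disjoint. But $F$ takes at most $J$ values on small balls, a contradiction. The trees with a dated history therefore have measure at most $2n^2e^{-t_0}=\exp(-n^{1-o(1)})$.
\end{proof}

\section{Correlations between records and the past}

By Proposition \ref{select}, it remains to show that $F_*$ dates most histories of a $\mu_n$-typical tree.

Labelling the vertices by their place in a history gives a {\it recursive tree} $\omega$ on $\{1,\dots,n\}$, in which each vertex $t\ge2$ has exactly one smaller neighbour. The group $\Aut T$ acts freely on histories, so $h(T)/|\Aut T|$ recursive trees have shape $T$. Choosing $T$ from $\mu_n$, and then a history of $T$ uniformly, thus gives the law
\[
\rP_n(\omega)=h(\omega)/Z_n\,.
\]
Write $h=\sum_jh_j$, where $h_j(\omega)$ counts the histories of the underlying tree that start at vertex $j$. I first treat the simpler law $\rP_n'\propto h_1$, which is that of \cite{Ful,Zhang}, and then return to $\rP_n$.

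\subsection{The rooted law}

Root a tree of size $n$ at $\rho$. Let $s_v$ be the size of the {\it branch} of $v$, which consists of $v$ and its descendants. The hook formula \cite{Knuth} states that $h_\rho=n!/\prod_vs_v$.

Consider a newcomer that starts at $\rho$. When at $u$, it moves to the child $c$ with probability $s_c/(s_u+1)$, or attaches itself to $u$ with probability $2/(s_u+1)$. These probabilities sum to one. The newcomer attaches to $v$ with probability
\[
\frac2n\prod_{u\in[\rho,v]}\frac{s_u}{s_u+1}=\frac{h_\rho(T+v)}{\binom{n+1}2h_\rho(T)}\,,
\]
where $[\rho,v]$ is the path from $\rho$ to $v$. Consequently
\begin{equation}\label{harm}
\sum_vh_\rho(T+v)=\tbinom{n+1}2h_\rho(T)\,.
\end{equation}
With $\rho=1$, successive newcomers generate the law $\rP_n'=h_1/Z_n'$, where $Z_n'=\prod_{i<n}\binom{i+1}2\le Z_n$. I use two properties of this law.

I) It is proportional to $\prod_v1/s_v$. So, given the vertex sets of some disjoint branches and everything outside them, these branches are independent. A branch of size $s$ has law $\rP'_s$.

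II) Under $\rP'_s$, the number of children of the root is a sum of independent Bernoulli variables with parameters $2/(i+1)$, $1\le i<s$. Its mean lies in $[2\log s-2,\,2\log s]$.

\begin{lemma}\label{sizes}
Under $\rP_n'$, for all $x>0$,
\[
\rP_n'(s_t\ge xn/t)\le2e^{-x/2}\quad(t\le n)\,,\qquad \rP_n'(s_t\le xn/t)\le4x\quad(t\le n/2)\,.
\]
\end{lemma}

\begin{proof}
Both bounds are trivial for $t=1$, so let $t\ge2$.

When the tree has size $i\ge t$, the newcomer enters the branch of $t$ with probability at most $s_t/(i+1)$. That step therefore multiplies the expectation of $s_t(s_t+1)\cdots(s_t+p-1)$ by at most $1+p/(i+1)\le(1+1/(i+1))^p$. Hence $\rE s_t^p\le p!\,(n/t)^p$ and $\rE\exp(s_tt/2n)\le2$. This gives the first bound.

For the second, condition on the tree formed by the first $t-1$ vertices. Sort the other $n-t+1$ vertices into classes according to their nearest ancestor below $t$. By the product form of the law, the probability of a given sorting depends only on the class sizes. So, if $m$ is the size of the class containing $t$, symmetry gives
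\[
\rE\frac1m=\frac{\rE(\text{number of nonempty classes})}{n-t+1}\le\frac{t-1}{n-t+1}\le\frac{2t}n\,.
\]
Given the sorting, this class together with its ancestor has law $\rP'_{m+1}$, and $t$ is the first child of that ancestor. Under $\rP'_{m+1}$ the branch of the first child grows as a P\'olya urn with initial weights $(1,2)$, run for $m-1$ draws. It has size $j$ with probability $2(m-j+1)/\{m(m+1)\}\le2/m$. Thus $\rP_n'(s_t=j)\le4t/n$ for every $j$. Sum over $j\le xn/t$.
\end{proof}

\begin{lemma}\label{rooted}
With $\rP'_n$-probability tending to one,
\begin{itemize}
\item[a$'$)] $F_*(v)\le A(v)+\tau/2$ for every vertex, and
\item[b$'$)] for every $t$, at most $t/\ell$ of the first $t$ vertices have $F_*(v)<A(v)-\tau/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $n$ large. Call a non-root vertex $w$ {\it faulty} if $|\deg w-2\log s_w|>\tau/10$. By I), II) and Bernstein's inequality, given $s_w$ this has probability at most
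\[
2\exp\{-(\tau/10-1)^2/5\ell\}\le\eta:=e^{-\sqrt\ell/600}\,.
\]
By I), given the vertex sets of their branches, the children of a vertex are faulty independently.

a$'$) By II) and Chernoff's bound, a given vertex has more than $10\ell$ children with probability at most $(e/5)^{10\ell}\le n^{-6}$. So it has $q-1$ or more faulty children with probability at most $n^{-6}+(10\ell\eta)^{q-1}$. This is at most $2n^{-6}$, because $q\sqrt\ell\ge\ell^{7/6}$. By Lemma \ref{sizes}, $s_t>6\ell n/t$ has probability at most $2n^{-3}$. With probability tending to one, neither event occurs at any vertex.

Suppose so, and let $v$ have at least $q$ neighbours. Among its $q$ neighbours of highest degree, at least $q-1$ are children, and one of these is not faulty. Hence
\[
F_*(v)\le\log s_v+\tau/20\le A(v)+\log6\ell+\tau/20\le A(v)+\tau/2\,.
\]
If $v$ has fewer than $q$ neighbours, then $F_*(v)=0\le A(v)$.

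b$'$) Fix a vertex $t$. Since $F_*\ge0$, one may assume that $A=\log(n/t)>\tau/2$, so that $t\le n/2$. By Lemma \ref{sizes}, $s=s_t$ satisfies $\log s\ge A-\tau/10$, except with probability $4e^{-\tau/10}$. Condition on such a value of $s$, so that the branch of $t$ has law $\rP'_s$. Put $i_0=\lceil e^q\rceil$. Since $q=o(\tau)$, one has $i_0\le s/2$. Consider three events.
\begin{itemize}
\item[1)] At least $q$ children of $t$ are among the first $i_0$ vertices of the branch. By II), the mean number lies in $[2q-2,2q+2]$. So this fails with probability at most $e^{-q/5}$, by Chernoff's bound.
\item[2)] Each of those $i_0$ vertices has a branch of size at least $se^{-\tau/5}$. By Lemma \ref{sizes}, this fails with probability at most $4i_0^2e^{-\tau/5}$.
\item[3)] None of the first $q$ children of $t$ is faulty. This fails with probability at most $q\eta$.
\end{itemize}
If all three hold, $t$ has $q$ neighbours of degree at least $2\log s-\tau/2$. Then $F_*(t)\ge\log s-\tau/4>A-\tau/2$. So each vertex has $F_*<A-\tau/2$ with probability at most $\eta'=e^{-\sqrt\ell/700}$.

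By Markov's inequality, more than $2^j/2\ell$ of the first $\min(2^j,n)$ vertices do so with probability at most $2\ell\eta'$. Only $O(\ell)$ values of $j$ are needed, and $\ell^2\eta'\to0$. Finally, for each $t$ use the $j$ with $t\le2^j<2t$.
\end{proof}

\subsection{Removing the root}

\begin{proof}[Proof of Theorem \ref{main} iii)]
Let $\cB$ be the set of recursive trees that $F_*$ does not date. Let $\cB'$ be the set violating a$'$) or b$'$). Then
\[
\rP_n(\cB)=Z_n^{-1}\sum_{j=1}^n\ \sum_{\omega\in\cB}h_j(\omega)\,.
\]

{\sl Late starting points.} In a recursive tree of size $j\ge2$, the vertex $j$ is a leaf attached to some $v$. So $h_j$ equals $h_v$ of the tree on the first $j-1$ vertices. Summing over $v$ and over those trees gives $Z_{j-1}$. Continuing to size $n$ with (\ref{harm}),
\[
\sum_{\text{all }\omega}h_j(\omega)=Z_{j-1}\prod_{i=j}^{n-1}\tbinom{i+1}2\le Z_{j-1}\frac{Z_n}{Z_j}=\frac{Z_n}{b_{j-1}}\,.
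\]

{\sl Early starting points.} Fix $j$. Relabel the first $j$ vertices of $\omega$ according to some history of the subtree they span that starts at $j$. This gives a recursive tree $\tilde\omega$ of the same shape, with $h_1(\tilde\omega)=h_j(\omega)$. The map $\omega\mapsto\tilde\omega$ is at most $j!$-to-one. It changes ages by at most $\log j$, and for $t\ge j$ it preserves the set of the first $t$ vertices.

Take $n$ so large that $\log j\le\tau/2$ and $\ell>\max(j,1/\varepsilon)$. If $\tilde\omega$ satisfies a$'$) and b$'$), then none of its first $j$ vertices is exceptional in b$'$), and so $\omega$ satisfies a) and b). Thus $\omega\in\cB$ implies $\tilde\omega\in\cB'$. It follows that $\sum_{\omega\in\cB}h_j(\omega)\le j!\,Z_n'\,\rP_n'(\cB')$.

Combining the two estimates, for fixed $m$ and large $n$,
\[
\rP_n(\cB)\le\rP_n'(\cB')\sum_{j\le m}j!+\sum_{j>m}\frac1{b_{j-1}}\,.
\]
Let $n\to\infty$, using Lemma \ref{rooted}, and then let $m\to\infty$. This gives $\rP_n(\cB)\to0$.

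Let $S$ be the set of trees for which $F_*$ fails to date more than a fraction $\varepsilon$ of the histories. By Markov's inequality, $\mu_n(S)\le\rP_n(\cB)/\varepsilon\to0$. Proposition \ref{select} completes the proof.
\end{proof}

\section{Further features of the selection principle}

One might suspect that a past hypothesis is concealed in the growth condition on physical states. The same conclusion, however, holds for every kinematical state when it is averaged along the flow of the constraint.

\begin{corollary}
For every unit vector $\Phi$ in the kinematical Hilbert space,
\[
\lim_{\Sigma\to\infty}\frac1{2\Sigma}\int_{-\Sigma}^{\Sigma}\|1_\cC\,e^{-i\sigma\hat H}\Phi\|^2\,d\sigma=1\,.
\]
\end{corollary}

\begin{proof}
$\hat H$ is a direct sum of Jacobi matrices, one for each basis seed. Each has $\sum1/a_n=\infty$, and so is essentially self-adjoint by Carleman's criterion. By Theorem \ref{main} ii), $\hat H$ has no normalizable eigenvector. The RAGE theorem \cite{RS} then says that the averaged weight of $e^{-i\sigma\hat H}\Phi$ in any finite-dimensional subspace tends to zero. This applies to the subspace $N\le M$.

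Suppose that $\Phi$ involves only seeds of size at most $m$, a property which the flow preserves. For $M\ge m$, Lemma \ref{dom} bounds the weight of the non-capsules with $N>M$ by $C_m\sup_{n>M}\{1-\mu_n(\cC)\}$. This tends to zero as $M\to\infty$. Such $\Phi$ are dense, and the general case follows.
\end{proof}

The operator $\hat H$ is real, so the model is time-reversal invariant and has real physical states. The readings of $F_*$ nevertheless order each typical instant from old to young, through (\ref{recon}). In this sense an arrow of time is selected too.

Barbour expected the wavefunction to peak near distinctive places in configuration space, and Anderson \cite{Sem} doubted that nearness to such places is connected with records. In this model every bounded neighbourhood of Alpha has probability zero. Alpha matters because amplitudes count the routes that lead from it.

The asymmetry at work in Lemma \ref{dom} is $\sum1/b_n<\infty$. This condition has an exact meaning in terms of mutual information. Consider any configuration space with finite levels $X_n$ and a single point in $X_1$. Suppose that, in orthonormal bases of configurations, $U$ has non-negative entries and no zero row, and that $D=U^\dagger$. Suppose also that $DU-UD$ is a positive constant $\kappa_n$ on level $n$, and put $b_n=\kappa_1+\dots+\kappa_n$. Let $\Omega_n$ be the normalized vector $U^{n-1}1_\alpha$, and let $G=U^{n-m}/\sqrt{b_m\cdots b_{n-1}}$ on level $m$. By (\ref{ladder}), $G\Omega_m=\Omega_n$ and $G^\dagger\Omega_n=\Omega_m$. So
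\[
p(S,T)=\Omega_m(S)\,G(T,S)\,\Omega_n(T)
\]
is a probability distribution with marginals $\Omega_m^2$ and $\Omega_n^2$. It is the joint law of the past at size $m$ and the present at size $n$, and for trees it is the one induced by $\rP_n$. Let $I_{m,n}$ be its mutual information.

\begin{proposition}
Let $|X_m|\ge2$. If $\sum1/b_j<\infty$ then $\inf_{n>m}I_{m,n}>0$. Otherwise $I_{m,n}\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
The decomposition into seeds used only the commutation relation. It shows that the $\chi^2$ divergence of $p$ from the product of its marginals is
\[
\chi^2=\mathrm{tr}\,G^\dagger G-1=\sum_{k=2}^m\dim\cK_k\prod_{j=m}^{n-1}\Big(1-\frac{b_{k-1}}{b_j}\Big)\,.
\]
At least one of these $\cK_k$ is nonzero. So $\chi^2$ decreases to a positive limit if $\sum1/b_j<\infty$, and to zero otherwise. The ratio of $p$ to the product of its marginals is at most $\Lambda=1/\min\Omega_m^2$. With Pinsker's inequality, this gives $I_{m,n}\le\chi^2\le\Lambda\sqrt{2I_{m,n}}$.
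\end{proof}

For instance, the space of Young diagrams has $b_n=n$ and forgets its early past, whereas tree space remembers it. Having a tip is therefore not enough to preserve records.

The limitations are as follows.

A) The theorem concerns a toy model and one precise definition of time capsule. It does not settle (0) for relational particle mechanics or for General Relativity.

B) The histories used involve growth only, and ages are recovered only to within $(\log n)^{3/4}$ e-folds. Nothing is claimed for solutions whose weight $W_M$ grows faster than $\log M$.

C) The form of the constraint matters. If $\lambda N$ is replaced by any real function of $N$, Lemma \ref{dom} still applies. Every solution with finitely many seeds then still concentrates on time capsules, conditionally on large size. A shape-dependent potential, however, can defeat selection. Let $L$ count the leaves, and let $0<z<e^{-1/2}$. The operator $-(U+D)+zN+L/z$ annihilates the normalizable function $z^N$, whose Born measure at each size is $\nu_n$. So (0) cannot hold for all constraints, even on this configuration space. Which shape-dependent potentials preserve it remains open.

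\end{document}
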